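# Short proofs of bounds for sunflower-free families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axante, Budala, Chitic, Dumitru and Nacu proved that the largest size of a $w$-uniform family with no $k$-sunflower grows at exponential rate at least $r_k$, the larger root of $x^2-kx+\lfloor k/2\rfloor$. We give a short direct proof. We encode as sets the base-$k$ words in which no odd digit is followed by $0$, and exclude sunflowers by the pigeonhole principle. We also sharpen their general upper bound for triples, and replace their computer-assisted proof that any 50 triples contain a 4-sunflower by a short averaging argument.

## 1. Introduction

A *$k$-sunflower* is a collection of $k$ distinct sets whose pairwise intersections all equal one set, the *core*. Let $f(w,k)$ be the largest size of a family of $w$-sets with no $k$-sunflower. By Abbott's product inequality [1], the limit $B(k)=\lim_{w\to\infty} f(w,k)^{1/w}$ exists, if the value $\infty$ is allowed.

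Erdős and Rado [8] showed that $B(k)\ge k-1$. Abbott, Hanson and Sauer [4] proved $B(3)\ge\sqrt{10}$, and Abbott and Exoo [2] gave constructions for other small $k$. The best bound for general $k$ that we know of is the main theorem of Axante, Budala, Chitic, Dumitru and Nacu [5, Theorem 3.5]. It states that $B(k)\ge r_k$ for all $k\ge 3$, where

$$
r_k=\begin{cases}\tfrac12\bigl(k+\sqrt{k^2-2k}\bigr),&k\text{ even},\\[3pt]
\tfrac12\bigl(k+\sqrt{k^2-2k+2}\bigr),&k\text{ odd}.\end{cases}
$$

This is the larger root of $x^2-kx+\lfloor k/2\rfloor$. We prove the theorem in the following explicit form.

**Theorem 1.** *For all $k\ge3$ and $w\ge2$ we have $f(w,k)\ge r_k^{\,w-2}$. In particular, $B(k)\ge r_k$.*

The proof in [5] is the only earlier one we know. It uses an auxiliary extremal function for families with bounded matching number. It proves a recurrence for that function by cases, combines it with two further constructions, and solves the resulting coupled recurrences.

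Our family is essentially the one obtained by unrolling that recursion, so the underlying construction is due to [5]. What is new is its description by words and its direct verification. The proof needs no matching numbers, auxiliary extremal function or coupled recurrences. The polynomial comes directly from the $k$ digits and the $\lfloor k/2\rfloor$ forbidden pairs of consecutive digits. Section 2 is the entire proof and uses no outside result.

The other sections are not needed for Theorem 1. Section 3 recovers the recurrences of [5]. Sections 4 and 5 treat the upper bounds for triples.

Let $\mathrm{CH}(D,\nu)$ be the largest number of edges in a graph with maximum degree at most $D$ and matching number at most $\nu$. Chvátal and Hanson [7] proved that

$$
\mathrm{CH}(D,\nu)=D\nu+\lfloor D/2\rfloor\bigl\lfloor \nu/\lceil D/2\rceil\bigr\rfloor .
$$

**Theorem 2.** *Let $k\ge4$, $h=\mathrm{CH}(k-1,k-1)$ and $g=\mathrm{CH}(k-1,k-2)$. Then*

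$$
f(3,k)\le\frac{k-1}{2}\left\lfloor\frac{5h+3g-1}{2}\right\rfloor .
$$

Since $g\le h-1$, this implies the bound $\frac{k-1}{2}(\max\{g,3k-3\}+3h-1)$ of [5, Theorem 4.2]. For $k=5,6,7$ it improves the upper bounds $146,255,474$ of [5] to $140,250,462$. For large $k$ the bound of Frankl and Wang [9], with leading term $\frac53k^3$, is better than both.

**Theorem 3** ([5, Theorem 5.10]). $f(3,4)\le49$.

The proof of Theorem 3 in [5] combines a long structural analysis with four computer enumerations. Ours uses no computer. We do not reprove the finite examples of [5], or its computer-assisted results on 4-uniform families.

## 2. Proof of Theorem 1

If some sets have equal pairwise intersections, then

$$
\text{a point that lies in two of them lies in all of them.}\tag{1}
$$

### Towers

The ground set consists of a point $*$ and *rows* $\{j\}\times\{1,\dots,k-1\}$ for $j\ge 1$.

A *block* is either the one-digit word $0$, or a word $y_1\cdots y_j0$ with all $y_i\in\{1,\dots,k-1\}$ and $y_j$ even. The *tower* of the block $0$ is $\{*\}$, and has height $0$. The tower of $y_1\cdots y_j0$ is

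$$
\{(1,y_1),\,(2,y_2),\,\dots,\,(j,y_j),\,(j,y_j-1)\},
$$

and has height $j$. It has two points in row $j$, called its *top*, and one point in each lower row. Because $y_j$ is even, any two tops are equal or disjoint. A tower determines its block, and has as many points as the block has digits.

**Lemma 4.** *If $k$ towers, not necessarily distinct, have equal pairwise intersections, then they are all equal.*

*Proof.* List them as $T_1,\dots,T_k$ in order of nondecreasing height, and let $j$ be the height of $T_2$. If $j=0$, then $T_1=T_2=\{*\}$, and by (1) every tower is $\{*\}$.

Otherwise the $k-1$ towers $T_2,\dots,T_k$ all meet row $j$, and $T_2$ meets it twice. The row has only $k-1$ points, so one of its points lies in two towers, and hence in all. Thus $T_1$ also has height $j$, and its top meets the top of $T_2$. These tops are therefore equal, so by (1) all $k$ towers have this top. In each lower row the $k$ towers choose among $k-1$ points. Two of them agree there, so all agree. ∎

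### Words

Call a word over $\{0,1,\dots,k-1\}$ *good* if no odd digit is immediately followed by $0$. Take a good word of length $w$ that ends in $0$, and cut it after every $0$. The pieces are blocks. For example, $340020$ becomes $340\,|\,0\,|\,20$. Take disjoint copies of the ground set, and place the tower of the $i$-th block in the $i$-th copy. The union is a $w$-set, and it determines the word.

Suppose that $k$ of these $w$-sets have equal pairwise intersections. Lemma 4, applied in the first copy, shows that the $k$ words have the same first block. The words have equal length, so either they all end there or they all have a second block. In the latter case Lemma 4 applies in the second copy, and so on. Hence the words are equal, and the family has no $k$-sunflower.

### Counting

Let $a_n$ be the number of good words of length $n$, and let $c=\lfloor k/2\rfloor$ be the number of odd digits. Appending a digit to a good word gives a good word unless we append $0$ after an odd digit. For $n\ge2$, exactly $c\,a_{n-2}$ good words of length $n-1$ end in an odd digit. Therefore

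$$
a_0=1,\qquad a_1=k,\qquad a_n=k\,a_{n-1}-c\,a_{n-2}.
$$

We have $a_1\ge r_ka_0$. If $a_{n-1}\ge r_ka_{n-2}$, then $a_n\ge(k-c/r_k)a_{n-1}=r_ka_{n-1}$. Hence $a_n\ge r_k^{\,n}$ for all $n$.

Appending the digits $2,0$ to any good word of length $w-2$ gives a good word of length $w$ that ends in $0$. So $f(w,k)\ge a_{w-2}\ge r_k^{\,w-2}$. ∎

## 3. The recurrences

Following [3, 5], let $\psi(w,k,m)$ be the largest size of a family of $w$-sets with no $k$-sunflower and no $m$ pairwise disjoint members. Section 2 avoids this function. For completeness, we show that the two recurrences for it in [5] follow from one argument. The construction and the ideas in this section come from [5].

**Proposition 5.** *Let $2\le m\le k-1$, $n\le k-1$ and $w>t\ge\max\{2,n-m+2\}$. Let $\mathcal P$ be a family of $t$-subsets of an $n$-set $Y$, with each point in at most $k-m$ of them. Then*

$$
\psi(w,k,m)\ge n\,\psi(w-1,k,m)+|\mathcal P|\,f(w-t,k).
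$$

*Proof.* Let $\mathcal A$ attain $\psi(w-1,k,m)$ and let $\mathcal E$ attain $f(w-t,k)$, on ground sets disjoint from each other and from $Y$. Take all *thin* sets $\{y\}\cup A$ with $y\in Y$, $A\in\mathcal A$, and all *thick* sets $P\cup E$ with $P\in\mathcal P$, $E\in\mathcal E$. The *trace* of a set is its intersection with $Y$.

Consider a sunflower of $s\ge2$ of these sets, with core $C$. We must show that $s\le k-1$, and that $s\le m-1$ if $C=\emptyset$.

Suppose that $C$ misses $Y$. The traces are then disjoint, so $s\le n\le k-1$. If a thick set occurs, then $s\le n-t+1\le m-1$. If none occurs and $C=\emptyset$, then $s\le m-1$ by the choice of $\mathcal A$.

Suppose that $y\in C\cap Y$. If all traces are equal, deleting them leaves a sunflower in $\mathcal A$ or $\mathcal E$, so $s\le k-1$. Otherwise a thick set occurs, and by (1) no thick trace occurs twice. So there are at most $k-m$ thick sets. The core misses the ground set of $\mathcal A$, so there are at most $m-1$ thin sets. Again $s\le k-1$. ∎

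Taking $n=k-1$, $t=k-m+1$ and $\lfloor(k-1)/t\rfloor$ disjoint $t$-sets gives [5, Theorem 3.1]. Taking $n=m$, $t=2$ and a regular or nearly regular graph of degree $\min\{k-m,m-1\}$ gives [5, Theorem A.2].

## 4. Proof of Theorem 2

Put $q=k-1\ge3$, and let $\mathcal F$ be a family of triples with no $k$-sunflower. Then $\mathcal F$ has at most $q$ pairwise disjoint members, and each pair of points lies in at most $q$ members. The *link* of a point $x$ is the graph $\{T\setminus\{x\}:x\in T\in\mathcal F\}$. Its maximum degree and matching number are at most $q$. So the number $d(x)$ of members containing $x$ is at most $h$. We identify graphs with their edge sets.

The next lemma is due to Frankl and Wang [9, Theorem 1.15]. We include a proof.

**Lemma 6.** *Every intersecting subfamily $\mathcal I\subseteq\mathcal F$ has at most $h$ members.*

*Proof.* This is clear if the members have a common point. Assume they do not. Since $h\ge q^2+1$, it suffices to show that $|\mathcal I|\le3q+1$.

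*Case 1: some pair $\{a,b\}$ meets every member.* Let $A$ be the graph obtained by deleting $a$ from the members that avoid $b$, and define $B$ symmetrically. Both graphs are nonempty, and each edge of $A$ meets each edge of $B$. At most $q$ members contain both $a$ and $b$, so we need $|A|+|B|\le2q+1$.

Say $|A|\ge|B|$. If $|B|=1$, then $|A|\le2q$. Otherwise every edge of $A$ meets two fixed edges, so $|A|\le\max\{q+1,4\}=q+1$. It remains to exclude $|A|=|B|=q+1\ge4$. In that case $A$ is neither a star nor a triangle, so it has two disjoint edges. Then $B$ consists of the four edges joining them. Only two pairs meet all four of these edges, a contradiction.

*Case 2: every pair is avoided by some member.* Fix $T\in\mathcal I$. For $x\in T$, let $A_x$ be the graph of pairs $e$ disjoint from $T$ with $e\cup\{x\}\in\mathcal I$. Let $b_x$ count the members that meet $T$ exactly in $T\setminus\{x\}$. Then

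$$|\mathcal I|=1+\sum_{x\in T}(|A_x|+b_x).$$

The three graphs are nonempty, and edges from different graphs meet. For $u\notin T$, a member avoiding $\{x,u\}$ must contain a point of $T$ and every neighbour of $u$ in $A_x$. So $A_x$ has maximum degree at most $2$, and hence $|A_x|\le4$.

If a member is counted by $b_x$, its point outside $T$ lies on every edge of $A_x$. Thus $|A_x|\le3$ implies $|A_x|+b_x\le3$. If this holds for all $x\in T$, then $|\mathcal I|\le10\le3q+1$.

Otherwise write $T=xyz$ with $|A_x|=4$, so that $b_x=0$. Take $cd\in A_y$. Then $A_x$ has two edges at $c$ and two other edges at $d$. The only pair meeting $cd$ and these four edges is $cd$ itself. So $A_z=\{cd\}$, and then likewise $A_y=\{cd\}$. The only members avoiding $x$ are therefore $ycd$ and $zcd$. To meet both, a member through $x$ other than $T$ must contain $c$ or $d$. Hence $|\mathcal I|\le3+2q\le3q+1$. ∎

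For $T\in\mathcal F$, let $N(T)$ be the number of members meeting $T$, including $T$ itself. As in [3, 5], take a maximum matching $T_1,\dots,T_v$ in $\mathcal F$. By maximality, every member meets some $T_i$, and the members meeting only one given $T_i$ form an intersecting family. All other members are counted at least twice in $\sum_iN(T_i)$. Lemma 6 therefore gives

$$
2|\mathcal F|\le\sum_{i=1}^v\bigl(N(T_i)+h\bigr).\tag{2}
$$

For $x\in T$, let $\ell(x,T)$ count the members that meet $T$ exactly in $x$. They correspond to the edges of the link of $x$ that are disjoint from the edge $T\setminus\{x\}$. These edges form a graph with matching number at most $q-1$, so $\ell(x,T)\le g$, as observed in [5]. Moreover,

$$
\sum_{x\in T}\bigl(d(x)+\ell(x,T)\bigr)=2N(T)+1,\tag{3}
$$

because the left side counts $T$ three times and every other member meeting $T$ twice. Hence $N(T)\le\lfloor(3h+3g-1)/2\rfloor$. Substituting this and $v\le k-1$ into (2) proves Theorem 2. ∎

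## 5. Proof of Theorem 3

For $k=4$ we have $h=10$ and $g=7$, so $N(T)\le25$. We show that $N(T)$ is smaller than this on average, and then choose the matching in (2) accordingly. Write $z^+=\max\{z,0\}$.

We use the Tutte–Berge formula [6]: every graph $G$ has a vertex set $S$ such that its matching number is $|S|+\sum_C\lfloor|V(C)|/2\rfloor$, where $C$ ranges over the components of $G-S$.

**Lemma 7.** *Let $G$ be a graph with $m$ edges, whose maximum degree and matching number are at most $3$. Let $\ell(e)$ be the number of edges disjoint from the edge $e$. Then*

$$
\sum_{e\in G}\bigl(m+\ell(e)-15\bigr)^+\le\tfrac45m .
$$

*Proof.* We know that $m\le10$ and $\ell(e)\le7$. If $m\le8$, the sum is zero.

If $m=9$, the sum counts the edges that meet exactly one other edge. Some set of at least half of these edges is a matching, so there are at most $6$ of them.

Let $m=10$. The term of the edge $uv$ is $6-\deg u-\deg v\ge0$. So the sum equals $\sum_u\deg u\,(3-\deg u)$, which is twice the number of vertices of degree $1$ or $2$. We show that there are at most four such vertices.

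Take $S$ from the Tutte–Berge formula, and partition the edges into groups. Each vertex of $S$ gives a star centred there, of *cost* $1$. Each component $C$ of $G-S$ gives its own edges, of cost $\lfloor|V(C)|/2\rfloor$. The total cost is at most $3$, so some group has more edges than three times its cost.

A star has at most $3$ edges, and components on $1,\dots,7$ vertices have at most $0,1,3,6,7,9,10$ edges, respectively. So this group is a component with seven vertices and ten edges, or with five vertices and seven edges. Either way, all but one of its vertices have degree $3$ within it. In the first case there are no other edges. In the second, the other three edges form a group of cost $1$. They form a star or a triangle, and add at most three vertices of degree $1$ or $2$. ∎

Suppose now that $\mathcal F$ consists of $50$ triples and has no $4$-sunflower. Let $n_j$ be the number of members with $N(T)\ge j$. By (3),

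$$N(T)-22=\frac12\sum_{x\in T}\bigl(d(x)+\ell(x,T)-15\bigr).$$

Applying Lemma 7 to every link gives

$$
n_{23}+n_{24}+n_{25}=\sum_{T\in\mathcal F}\bigl(N(T)-22\bigr)^+\le\frac12\sum_x\frac45\,d(x)=60.\tag{4}
$$

On the other hand, any three pairwise disjoint members form a maximum matching. By (2) they satisfy

$$
N(T_1)+N(T_2)+N(T_3)\ge70.\tag{5}
$$

This has two consequences.

* **$n_{23}\ge40$.** If two members with $N\le22$ were disjoint, some third member would avoid both. This contradicts (5), since $22+22+25=69$. So the members with $N\le22$ form an intersecting family, and by Lemma 6 there are at most $10$ of them.
* **$n_{24}\ge17$.** By (5), the members with $N\le23$ form a family $\mathcal L$ with matching number at most $2$. Passing to $\mathcal L$ cannot increase $N$. So (2), applied to $\mathcal L$, gives $|\mathcal L|\le23+10=33$.

Together with (4), these give $n_{23}\le43$, $n_{24}\le20$ and $n_{25}\le3$.

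Since $n_{23}<50$, there is a member $T_1$ with $N(T_1)\le22$. At least $28>n_{24}$ members avoid $T_1$, so one of them, $T_2$, has $N(T_2)\le23$. At least $5>n_{25}$ members avoid both, so one of them, $T_3$, has $N(T_3)\le24$. As $22+23+24=69$, this contradicts (5). ∎
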